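\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CK}{\mathbf{C}\K}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\la}{\longrightarrow}
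\newcommand{\LT}{\otimes^{\mathbf L}_R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Co-$t$-structures closed under (co)products]{On co-$t$-structures closed under products or coproducts and their classification for commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the co-$t$-structures $(\A,\B)$ on the unbounded derived category of a commutative noetherian ring for which $\A$ is closed under products or $\B$ is closed under coproducts. The main step is to show that such a class is automatically definable, in any compactly generated algebraic triangulated category. It follows that over a commutative noetherian ring all silting objects are of finite type and all cosilting objects are pure-injective, and that the unstable telescope conjecture holds for $t$-structures and co-$t$-structures. For general torsion pairs we disprove that conjecture over a commutative artinian local ring.
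\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our purpose is to remove the hypothesis of compact generation from the classification of co-$t$-structures due to \v{S}\v{t}ov\'\i\v{c}ek and Posp\'\i\v{s}il \cite[Theorem 4.15]{SP}. For a commutative noetherian ring $R$, they parametrized the compactly generated co-$t$-structures on $\Der(R)$ by filtrations of $\Spec R$ by supports. Some hypothesis is unavoidable, because $\Der(\Z)$ carries a proper class of co-$t$-structures. We show that a single closure property, of either of the two classes, is enough.

\smallskip

Co-$t$-structures go back to Bondarko \cite{Bon} and Pauksztello \cite{Pauk}. The classification in \cite{SP} rests on that of compactly generated $t$-structures in \cite{AJS}. It has been extended by enlarging the supply of categories: Hrbek \cite{H} treated compactly generated $t$-structures over arbitrary commutative rings, and Dubey and Sahoo \cite{DS} obtained a tensor version for co-$t$-structures over separated noetherian schemes. These results retain compact generation as an assumption.

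Whether that assumption is automatic is a telescope problem. A compactly generated torsion pair always has a right adjacent one, and \cite[Question 3.12]{SP} asks when the converse holds, singling out commutative noetherian rings as a candidate. For pairs of triangulated subcategories the answer over these rings is Neeman's theorem \cite{Nee92}. The closest earlier result beyond that case is due to Hrbek and Nakamura \cite{HN}: a $t$-structure on $\Der(R)$ is compactly generated if its right class is closed under directed homotopy colimits. Under boundedness assumptions the necessary closure properties were established by Marks and Vit\'oria \cite{MV}, who proved that bounded silting complexes are of finite type and bounded cosilting complexes are pure-injective. Pure-injectivity without boundedness was asked about in \cite{AMV} and is recorded as open in \cite{V}.

For a commutative noetherian ring $R$ and an arbitrary co-$t$-structure $(\A,\B)$ on $\Der(R)$, we prove the following in Theorem~\ref{thm:classification}.
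\begin{enumerate}
\item $\B$ is closed under coproducts if and only if $(\A,\B)$ is compactly generated.
\item $\A$ is closed under products if and only if it is the right class of a compactly generated $t$-structure.
\end{enumerate}
Each of the two families is therefore parametrized by filtrations by supports, and together they comprise all co-$t$-structures having an adjacent $t$-structure. We also show that all silting and cosilting objects of $\Der(R)$, bounded or not, are of finite and cofinite type, respectively. Closure under a shift cannot be dropped: we construct, over a commutative artinian local ring, a torsion pair that has a right adjacent torsion pair and is not compactly generated. So for commutative noetherian rings the question from \cite{SP} has a positive answer for (co-)$t$-structures and a negative answer in general.

Both (i) and (ii) come from a definability theorem for compactly generated algebraic triangulated categories. The half needed for (i) is a transfer of a theorem of \v{S}aroch \cite{Sar} on cotorsion pairs. The half needed for (ii) requires a new argument. It uses Hunter's method of counting extensions \cite{Hun}, as do the proofs by Bazzoni \cite{Baz} and \v{S}\v{t}ov\'\i\v{c}ek \cite{St} that cotilting modules are pure-injective, and trees as in \cite{ST,Sar,Sar2}. Those proofs for cotilting modules rely on finite injective dimension to obtain closure under pure submodules. We do without this by testing against a pure-injective object and using its approximation triangle. We do not settle the pure-injectivity of cosilting objects in full generality: outside the commutative noetherian case we assume that an adjacent co-$t$-structure exists.

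\smallskip

Section~\ref{sec:prelim} collects the facts about purity that we use. The definability theorem is proved in Section~\ref{sec:definable}, the classification and its consequences in Section~\ref{sec:classification}, and the counterexample occupies Section~\ref{sec:example}.

\section{Hom-orthogonal pairs and purity}
\label{sec:prelim}

Throughout, $\T$ is a compactly generated algebraic triangulated category, so that $\T=\Der\K$ for a small dg category $\K$ \cite{Ke}.

\subsection{Hom-orthogonal pairs}

Orthogonal classes $\clS^\perp$ and ${}^\perp\clS$ are taken with respect to morphisms of degree zero.

\begin{definition}
A pair $(\A,\B)$ with $\A^\perp=\B$ and $\A={}^\perp\B$ is a \emph{Hom-orthogonal pair}. It is \emph{complete}, or a \emph{torsion pair}, if every $X\in\T$ has an \emph{approximation triangle} $A\to X\to B\to\Sigma A$ with $A\in\A$ and $B\in\B$. A complete pair is a \emph{$t$-structure} if $\Sigma\A\subseteq\A$, and a \emph{co-$t$-structure} if $\Sigma\B\subseteq\B$. The pair is \emph{generated} by $\clS$ if $\B=\clS^\perp$, and \emph{compactly generated} if $\clS$ can be chosen to consist of compact objects. Given two pairs $(\A,\B)$ and $(\B,\mathcal C)$, the first is \emph{left adjacent} to the second, and the second is \emph{right adjacent} to the first.
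\end{definition}

Our (co-)$t$-structures differ from those in \cite{SP} by a shift of one of the two classes.

\begin{proposition}\label{prop:pairs}
\begin{enumerate}
\item \cite[Proposition 1.13, Remark 2.15, Lemma 3.4]{SP} A Hom-orthogonal pair generated by a set of objects is complete.
\item \cite[Theorem 3.11]{SP} A compactly generated pair has a complete right adjacent pair.
\end{enumerate}
\end{proposition}

\subsection{Dg modules}

The abelian category $\CK$ of dg modules is equivalent to the category of modules over a small preadditive category \cite[Lemma 2.12]{SP}. Products and coproducts in $\CK$ compute those in $\T$. By a \emph{direct limit} we always mean one formed in $\CK$. Direct limits compute directed homotopy colimits, and $\T(S,-)$ preserves them when $S$ is compact \cite[\S3.1]{LV}.

Every dg module is quasi-isomorphic both to a semifree one and to a homotopically injective one \cite[\S3]{Ke}. If $Y$ is homotopically injective, $\T(X,Y)$ is the group of homotopy classes of maps $X\to Y$. If $P$ is semifree, then
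\begin{equation}\label{eqn:ext}
\Ext^1_{\CK}(P,Y)\cong\T(P,\Sigma Y)\qquad\text{for all }Y\in\CK.
\end{equation}

\subsection{Definable subcategories}

A morphism $f$ in $\T$ is a \emph{pure monomorphism} if $\T(S,f)$ is injective for all compact $S$, and a \emph{phantom} if $\T(S,f)=0$ for all compact $S$. The source and the cone of a pure monomorphism are called a \emph{pure subobject} and a \emph{pure quotient} of its target. An object $E$ is \emph{pure-injective} if morphisms to $E$ extend along pure monomorphisms. Every object is a pure subobject of its pure-injective envelope.

A subcategory is \emph{definable} if it is given by a set of conditions $\T(f,X)=0$, where the $f$ are morphisms between compact objects. Passing to cones shows that conditions of the form ``$\T(f,X)$ is injective'' or ``$\T(f,X)$ is surjective'' may be used as well.

\begin{proposition}\label{prop:definable}
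Let $\D\subseteq\T$ be a full subcategory closed under isomorphisms.
\begin{enumerate}
\item \cite[Theorem 3.11]{L} $\D$ is definable if and only if it is closed under products, pure subobjects and direct limits.
\item \cite{Kr}, \cite[\S4]{AMV} If $\D$ is definable, it is closed under pure quotients and pure-injective envelopes.
\item \cite{LV}, \cite[Proposition 1.4]{Nee10} If $\D$ is definable and closed under extensions, then $(\D,\D^\perp)$ is a complete Hom-orthogonal pair. If also $\Sigma^{-1}\D\subseteq\D$, then $({}^\perp\D,\D)$ is a $t$-structure.
\end{enumerate}
\end{proposition}

We shall also need the following notions.

\begin{definition}
An object $T$ is \emph{silting} if $(T^{\perp_{>0}},T^{\perp_{\le0}})$ is a $t$-structure, where $T^{\perp_{>0}}=\{X\mid\T(T,\Sigma^iX)=0\text{ for }i>0\}$ and the other class is defined similarly. Dually, $C$ is \emph{cosilting} if $({}^{\perp_{\le0}}C,{}^{\perp_{>0}}C)$ is a $t$-structure. They are of \emph{finite type} and of \emph{cofinite type} if $T^{\perp_{>0}}$ and ${}^{\perp_{>0}}C$, respectively, have the form $\clS^\perp$ for a set $\clS$ of compact objects.
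\end{definition}

\section{Automatic definability}
\label{sec:definable}

This section is devoted to the following result.

\begin{theorem}\label{thm:definable}
Let $(\A,\B)$ be a co-$t$-structure on a compactly generated algebraic triangulated category $\T$.
\begin{enumerate}
\item If $\A$ is closed under products, then $\A$ is definable.
\item If $\B$ is closed under coproducts, then $\B$ is definable.
\end{enumerate}
\end{theorem}

We record a consequence first. For non-degenerate $t$-structures with a right adjacent co-$t$-structure, \cite{AMV} shows that definability of the right class is equivalent to the heart being a Grothendieck category. In algebraic categories both conditions thus always hold.

\begin{corollary}\label{cor:adjacent}
If a $t$-structure $(\U,\V)$ on $\T$ has a right adjacent co-$t$-structure, then $\V$ is definable. If moreover $(\U,\V)=({}^{\perp_{\le0}}C,{}^{\perp_{>0}}C)$, then $C$ is pure-injective.
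\end{corollary}

\begin{proof}
The class $\V=\U^\perp$ is closed under products, so Theorem~\ref{thm:definable}(i) applies. Since $\T(\U,C)=0$, we have $C\in\V$. Complete the pure-injective envelope of $C$ to a triangle $C\to E\to C'\to\Sigma C$. Then $C'\in\V$ by Proposition~\ref{prop:definable}(ii), so the last map vanishes and $C$ is a summand of $E$.
\end{proof}

\subsection{A counting argument}

The next proposition is the core of the paper.

\begin{proposition}\label{prop:counting}
Let $A\xrightarrow{u}E\xrightarrow{\xi}W\to\Sigma A$ be a triangle in $\T$ such that $E$ is pure-injective and $\T(A^I,W)=0$ for every set $I$. Let $X=\varinjlim X_i$ be a direct limit with structure maps $\iota_i\colon X_i\to X$, and let $f\in\T(X,E)$. If $\xi f\iota_i=0$ for all $i$, then $\xi f=0$.
\end{proposition}

We represent $A$, $E$ and $W$ by homotopically injective dg modules. For an infinite regular cardinal $\kappa$ and dg modules $(M_\alpha)_{\alpha<\kappa}$, let $\rho(M_\alpha)$ be the quotient of $\prod_{\alpha<\kappa}M_\alpha$ by the dg submodule of elements whose support is bounded in $\kappa$. For a constant family we write $\rho(M)$. The proposition will be reduced to the following lemma.

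\begin{lemma}\label{lem:tree}
In the situation of Proposition~\ref{prop:counting}, $\xi h=0$ for every morphism $h\colon\rho(A)\to E$ in $\T$.
\end{lemma}

\begin{proof}
Write $Q=\rho(A)$. Let $\mu_0\ge\kappa$ be a cardinal bounding the number of homogeneous elements of $A$ and of $W$. Put $\mu_{\alpha+1}=2^{\mu_\alpha}$, take suprema at limit ordinals, and let $\lambda=\sup_{\alpha<\kappa}\mu_\alpha$. This is a strong limit cardinal of cofinality $\kappa$, so $\lambda^{<\kappa}=\lambda$ and $\lambda^\kappa=2^\lambda$.

Let $\Theta$ be the tree of all functions $t\colon\alpha\to\lambda$ with $\alpha<\kappa$, and let $\mathrm{Br}$ be the set of all functions $\eta\colon\kappa\to\lambda$. Thus $|\Theta|=\lambda$ and $|\mathrm{Br}|=2^\lambda$. For $t\in\Theta$, denote by ${\downarrow}t$ the set of restrictions of $t$ to ordinals. For $\eta\in\mathrm{Br}$, put $[\eta]=\{\eta|_\alpha\mid\alpha<\kappa\}$, a set which we identify with $\kappa$. Consider
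\[
P=A^\Theta\qquad\text{and}\qquad D=\sum_{t\in\Theta}A^{{\downarrow}t}\subseteq P.
\]
Each $A^{{\downarrow}t}$ has at most $2^{\mu_0}$ homogeneous elements, so $D$ has at most $\lambda$. As $W$ is homotopically injective, $|\T(\Sigma D,W)|\le\lambda^\lambda=2^\lambda$. Since $\T(P,W)=0$, the triangle $D\to P\to P/D\to\Sigma D$ gives
\begin{equation}\label{eqn:bound}
|\T(P/D,W)|\le2^\lambda.
\end{equation}

The inclusion $A^{[\eta]}\to P$ sends elements of bounded support into $D$. The projection $P\to A^{[\eta]}$ sends $D$ to elements of bounded support. They therefore induce maps
\[
s_\eta\colon Q\la P/D\qquad\text{and}\qquad p_\eta\colon P/D\la Q
\]
with $p_\eta s_\eta=1$. For $\eta\ne\eta'$ the set $[\eta]\cap[\eta']$ is bounded, so $p_{\eta'}s_\eta=0$. Hence $(s_\eta)\colon Q^{(\mathrm{Br})}\to P/D$ is a split monomorphism on each finite subcoproduct. It is consequently a pure monomorphism in $\T$.

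As $E$ is pure-injective, each subset $J\subseteq\mathrm{Br}$ yields a morphism $g_J\colon P/D\to E$ with $g_Js_\eta=h$ for $\eta\in J$ and $g_Js_\eta=0$ for $\eta\notin J$. If $\xi h\neq0$, the morphisms $\xi g_J$ are pairwise distinct. There are $2^{2^\lambda}$ of them, which contradicts \eqref{eqn:bound}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counting}]
We use induction on the cardinality of the index set, the finite case being trivial. An infinite directed set is the union of a well-ordered chain of directed subsets of smaller cardinality (Iwamura's lemma). By the inductive hypothesis, $\xi f$ vanishes on the direct limit over each of these subsets. Passing to a cofinal subchain, we may thus assume that the index set is an infinite regular cardinal $\kappa$.

Represent $f$ and $u$ by maps of dg modules. As $\xi f\iota_\alpha=0$, there are maps of dg modules $g_\alpha\colon X_\alpha\to A$ with $ug_\alpha$ homotopic to $f\iota_\alpha$. Let $\delta\colon X\to\rho(X_\alpha)$ send $\iota_\beta(x)$ to the class of the family of images of $x$ in the $X_\alpha$, $\alpha\ge\beta$. The construction $\rho$ is functorial and preserves homotopies, so in $\T$ we have
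\[
\rho(u)\,\rho(g_\alpha)\,\delta=\rho(f\iota_\alpha)\,\delta=\Delta f,
\]
where $\Delta\colon E\to\rho(E)$ is the diagonal. Now $\Delta$ is the direct limit of the split monomorphisms $E\to\prod_{\beta\le\alpha<\kappa}E$. It is therefore a pure monomorphism and has a retraction $r$ in $\T$. Thus $f$ factors through $h=r\rho(u)\colon\rho(A)\to E$, and Lemma~\ref{lem:tree} gives $\xi f=0$.
\end{proof}

\subsection{Left classes closed under products}

The first step needs no closure under shifts.

\begin{proposition}\label{prop:closure}
Let $(\A,\B)$ be a complete Hom-orthogonal pair with $\A$ closed under products. Then the class $\overline\A$ of pure subobjects of objects of $\A$ is definable, and all its pure-injective objects lie in $\A$.
\end{proposition}

\begin{proof}
The last claim holds because $\A$ is closed under summands. The class $\overline\A$ is closed under products and pure subobjects. By Proposition~\ref{prop:definable}(i), it remains to consider a direct limit $X=\varinjlim X_i$ with all $X_i\in\overline\A$.

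Take a pure monomorphism $f\colon X\to E$ with $E$ pure-injective, and an approximation triangle $A\to E\xrightarrow{\xi}W\to\Sigma A$. Each $f\iota_i$ extends along a pure monomorphism from $X_i$ to an object of $\A$, whence $\xi f\iota_i=0$. Proposition~\ref{prop:counting} gives $\xi f=0$. So $f$ lifts to a morphism $X\to A$, which is again a pure monomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definable}(i)]
We show that every $X\in\overline\A$ lies in $\A$. Starting with $X^0=X$, complete pure-injective envelopes to triangles
\[
X^n\la E^n\la X^{n+1}\la\Sigma X^n.
\]
By Propositions~\ref{prop:closure} and~\ref{prop:definable}(ii), all $X^n$ lie in $\overline\A$ and all $E^n$ lie in $\A$. With $Z_n=\Sigma^{-n}X^n$, we obtain phantoms $\varphi_n\colon Z_{n+1}\to Z_n$ with cones $\Sigma^{-n}E^n\in\A$. Complete the compositions $Z_n\to Z_0=X$ to triangles
\[
Z_n\la X\la Y_n\la\Sigma Z_n.
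\]
The octahedral axiom provides morphisms $(\varphi_n,1_X,p_n)$ between consecutive triangles, together with triangles $\Sigma^{-n}E^n\to Y_{n+1}\xrightarrow{p_n}Y_n\to\Sigma^{1-n}E^n$. As $Y_0=0$, all $Y_n$ belong to $\A$. Define $Y$ by the triangle
\[
Y\la\prod_{n\ge1}Y_n\xrightarrow{\,1-p\,}\prod_{n\ge1}Y_n\la\Sigma Y.
\]
Since $\A$ is closed under products, extensions and $\Sigma^{-1}$, we have $Y\in\A$. The maps $X\to Y_n$ lift to a morphism $X\to Y$.

For compact $S$ and $n\ge1$ there are exact sequences
\[
0\la\T(S,X)\la\T(S,Y_n)\la\T(S,\Sigma Z_n)\la0.
\]
They form an inverse system which is constant on the left and has zero transition maps on the right. Hence $\varprojlim\T(S,Y_n)=\T(S,X)$ and $\varprojlim^1\T(S,Y_n)=0$ for all compact $S$. The Milnor sequence now shows that $\T(S,X)\to\T(S,Y)$ is bijective. Therefore $X\cong Y\in\A$.
\end{proof}

\subsection{Right classes closed under coproducts}

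Here the essential input is the following theorem of \v{S}aroch.

\begin{proposition}\label{prop:saroch}\cite[Theorem 6.1]{Sar}
Let $\Lambda$ be a unital ring and $\mathcal P$ a class of $\Lambda$-modules. If the class $\operatorname{Ker}\Ext^1_\Lambda(\mathcal P,-)$ is closed under direct limits, then it is definable, and in particular closed under pure submodules.
\end{proposition}

This remains valid for modules over a small preadditive category $\mathcal R$. To see this, let $\Lambda$ be the ring obtained by adjoining a unit to $\bigoplus_{a,b}\mathcal R(a,b)$. The inclusion $\iota$ of $\mathcal R$-modules into $\Lambda$-modules has the right adjoint $GM=\bigoplus_aMe_a$, where $e_a$ is the identity of $a$. Both functors are exact and preserve direct limits, and $G\iota\cong1$. So $\Ext^1_\Lambda(\iota P,M)\cong\Ext^1_{\mathcal R}(P,GM)$, and we may apply the proposition to $\iota\mathcal P$. In particular, it holds in $\CK$.

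Theorem~\ref{thm:definable}(ii) is a special case of the next statement, in which completeness is not assumed.

\begin{proposition}\label{prop:suspended}
Let $(\A,\B)$ be a Hom-orthogonal pair such that $\B$ is closed under $\Sigma$ and coproducts. Then $\B$ is definable.
\end{proposition}

\begin{proof}
Let $(X_i)$ be a direct system of dg modules in $\B$. Its direct limit is quasi-isomorphic to the direct sum totalization of the standard resolution
\[
\cdots\la\bigoplus_{i_0<i_1}X_{i_0}\la\bigoplus_{i_0}X_{i_0}.
\]
The totalization is the union of a chain $T_0\subseteq T_1\subseteq\cdots$, where $T_n/T_{n-1}$ is a coproduct of objects $\Sigma^nX_i$ and $T_{-1}=0$. So all $T_n$ lie in $\B$, and so does their union, being the cone of an endomorphism of $\bigoplus T_n$. Hence $\B$ is closed under direct limits.

By \eqref{eqn:ext}, the dg modules in $\B$ form the class $\operatorname{Ker}\Ext^1_{\CK}(\mathcal P,-)$, where $\mathcal P$ consists of the semifree dg modules in $\Sigma\A$. By Proposition~\ref{prop:saroch}, this class is closed under pure submodules in $\CK$.

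Now let $X\to Y\to Z\xrightarrow{\varphi}\Sigma X$ be a triangle with $Y\in\B$ and $\varphi$ a phantom. We may take $Z$ semifree. By \eqref{eqn:ext}, $\varphi$ corresponds to an exact sequence
\[
0\la X\la Y'\la Z\la0
\]
in $\CK$ with $Y'\cong Y$ in $\T$. The dg module $Z$ is the directed union of finitely generated semifree dg submodules $Z_j$. These are compact, so $\varphi$ vanishes on them, and the sequence splits over each $Z_j$. It is thus a direct limit of split sequences, hence pure exact, and $X\in\B$. Since $\B$ is closed under products, Proposition~\ref{prop:definable}(i) applies.
\end{proof}

\section{Classification for commutative noetherian rings}
\label{sec:classification}

In this section $R$ is a commutative noetherian ring and $\T=\Der(R)$.

\subsection{Filtrations by supports}

We begin with the known classification results.

\begin{notation}
A \emph{filtration by supports} is a decreasing sequence $\Phi=(\Phi(i))_{i\in\Z}$ of specialization closed subsets of $\Spec R$. Let $K_\p$ be the Koszul complex on a finite generating set of $\p$, placed in degrees $\le0$. We put
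\begin{align*}
\U_\Phi&=\{X\mid\Supp H^i(X)\subseteq\Phi(i)\text{ for all }i\},\qquad\V_\Phi=\U_\Phi^\perp,\\
\B_\Phi&=\{B\mid\Sigma^{-i}K_\p\LT B\in\Der^{\le0}\text{ for all }i\text{ and all }\p\in\Phi(i)\}.
\end{align*}
\end{notation}

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \cite[\S3]{AJS} The assignment $\Phi\mapsto(\U_\Phi,\V_\Phi)$ is a bijection onto the compactly generated $t$-structures. The pair $(\U_\Phi,\V_\Phi)$ is also generated by the objects $\Sigma^{-i}R/\p$ with $\p\in\Phi(i)$.
\item \cite[Theorem 4.15]{SP} The assignment $\Phi\mapsto({}^\perp\B_\Phi,\B_\Phi)$ is a bijection onto the compactly generated co-$t$-structures.
\item \cite[Theorem 1.1]{HN} A $t$-structure whose right class is closed under direct limits is compactly generated.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:generated}
Let $\D\subseteq\T$ be definable, closed under extensions, and closed under one of $\Sigma$ and $\Sigma^{-1}$. Then $\D=\clS^\perp$ for a set $\clS$ of compact objects.
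\end{lemma}

\begin{proof}
For $\Sigma^{-1}$, combine Propositions~\ref{prop:definable}(iii) and~\ref{prop:known}(iii). For $\Sigma$ we use the duality from \cite[\S2.3]{AH}. Write $X^+=\Hom_\Z(X,\mathbb Q/\Z)$ and $S^*=\RHom_R(S,R)$. The class $\D^\vee=\{X\mid X^+\in\D\}$ is definable and satisfies $\D^{\vee\vee}=\D$. Moreover, $(\clS^\perp)^\vee=(\clS^*)^\perp$ for any set $\clS$ of compact objects. Since $\D^\vee$ is closed under extensions and $\Sigma^{-1}$, the first case gives $\D^\vee=\clS^\perp$. Hence $\D=(\clS^*)^\perp$.
\end{proof}

\subsection{The classification}

We can now prove the main theorem.

\begin{theorem}\label{thm:classification}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item The assignment $\Phi\mapsto({}^\perp\B_\Phi,\B_\Phi)$ is a bijection from the filtrations of $\Spec R$ by supports to the co-$t$-structures $(\A,\B)$ on $\Der(R)$ with $\B$ closed under coproducts. These are exactly the co-$t$-structures with a right adjacent $t$-structure.
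\item The assignment $\Phi\mapsto(\V_\Phi,\V_\Phi^\perp)$ is a bijection from the filtrations of $\Spec R$ by supports to the co-$t$-structures $(\A,\B)$ on $\Der(R)$ with $\A$ closed under products. These are exactly the co-$t$-structures with a left adjacent $t$-structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A compactly generated co-$t$-structure $(\A,\B)$ has a right adjacent $t$-structure by Proposition~\ref{prop:pairs}(ii). The existence of a right adjacent pair forces $\B$ to be closed under coproducts. If $\B$ is closed under coproducts, then $(\A,\B)$ is compactly generated by Theorem~\ref{thm:definable}(ii) and Lemma~\ref{lem:generated}. The three conditions are thus equivalent, and Proposition~\ref{prop:known}(ii) gives the bijection.

(ii) By Proposition~\ref{prop:pairs}(ii), each $(\V_\Phi,\V_\Phi^\perp)$ is a co-$t$-structure, and $(\U_\Phi,\V_\Phi)$ is left adjacent to it. The existence of a left adjacent pair forces $\A$ to be closed under products. If $\A$ is closed under products, then Theorem~\ref{thm:definable}(i) and Lemma~\ref{lem:generated} show that $({}^\perp\A,\A)$ is a compactly generated $t$-structure. So $\A=\V_\Phi$ for a unique $\Phi$ by Proposition~\ref{prop:known}(i).
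\end{proof}

\begin{corollary}\label{cor:telescope}
A $t$-structure or co-$t$-structure on $\Der(R)$ has a complete right adjacent pair if and only if it is compactly generated.
\end{corollary}

\subsection{Silting and cosilting objects}

The silting case follows at once from what we have proved. In the cosilting case no adjacent co-$t$-structure is given in advance, so we apply Proposition~\ref{prop:counting} directly to the residue fields $k(\p)$.

\begin{theorem}\label{thm:silting}
Let $R$ be a commutative noetherian ring. Every silting object of $\Der(R)$ is of finite type. Every cosilting object of $\Der(R)$ is pure-injective and of cofinite type.
\end{theorem}

In particular, the parametrization of pure-injective cosilting objects in \cite[\S3]{AH} accounts for all cosilting objects.

\begin{proof}
If $T$ is silting, then $T^{\perp_{>0}}$ is the right class of a Hom-orthogonal pair. Being the left class of a $t$-structure, it is closed under $\Sigma$ and coproducts. Proposition~\ref{prop:suspended} and Lemma~\ref{lem:generated} apply.

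Let $C$ be cosilting, with $t$-structure $(\U,\V)$. Recall that $C\in\V$, so that all products $C^I$ lie in $\V$. It suffices to show that $\V=\V_\Phi$ for some $\Phi$, since pure-injectivity then follows from Proposition~\ref{prop:pairs}(ii) and Corollary~\ref{cor:adjacent}.

\emph{Step 1: the filtration.} This step follows \cite[\S2]{HN}. For a module $M$ we have $\U\LT M\subseteq\U$, as one sees from a free resolution of $M$. By adjunction, $\RHom_R(M,\V)\subseteq\V$. The complex $\RHom_R(k(\p),Y)$ is a coproduct of shifts of $k(\p)$. Therefore
\begin{equation}\label{eqn:residue}
\T(\Sigma^{-n}k(\p),\V)\neq0\quad\Longrightarrow\quad\Sigma^{-n}k(\p)\in\V.
\end{equation}
Put $\Phi(n)=\{\p\mid\Sigma^{-n}k(\p)\notin\V\}$. This sequence is decreasing.

Let $\p\notin\Phi(n)$. The injective hull $E(R/\p)$ is the union of a countable chain with $k(\p)$-vector spaces as factors. As $\V={}^{\perp_{>0}}C$, the Eklof lemma \cite[Lemma 3.9]{SP} gives $\Sigma^{-n}E(R/\p)\in\V$. For $\p'\subseteq\p$ we have $\Hom_R(k(\p'),E(R/\p))\ne0$, so $\p'\notin\Phi(n)$ by \eqref{eqn:residue}. Thus $\Phi$ is a filtration by supports. Moreover, each $X\in\U$ satisfies $\Hom_R(H^n(X),E(R/\p))=0$ for $\p\notin\Phi(n)$. Hence $\U\subseteq\U_\Phi$ and $\V_\Phi\subseteq\V$.

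\emph{Step 2: approximations of residue fields.} We claim that for $n\ge0$ every $X\in\Sigma^n\V$ has a triangle $A\to X\to W\to\Sigma A$ with $A\in\V$ and $W\in\V^\perp$. This is trivial for $n=0$. For $n\ge1$, put $I=\T(X,\Sigma^nC)$ and complete the universal map to a triangle
\[
X'\la X\la\Sigma^nC^I\la\Sigma X'.
\]
Since $C^I\in\V$, the long exact sequence gives $\T(X',\Sigma^iC)=0$ for $i\ge n$. This means $X'\in\Sigma^{n-1}\V$. As $\Sigma^nC^I\in\V^\perp$, the claim follows by induction and the octahedral axiom.

The claim applies to all shifts of all residue fields. Indeed, an object with no non-zero morphism to a shift of $C$ lies in $\U\cap\V=0$. So by \eqref{eqn:residue} some shift of $k(\q)$ lies in $\V$, for every prime $\q$.

\emph{Step 3: the inclusion $\V\subseteq\V_\Phi$.} Let $Y\in\V$ and suppose that $\Ext^n_R(R/\p,Y)\ne0$. By Proposition~\ref{prop:known}(i), we must show that $\p\notin\Phi(n)$. Choose a prime $\q\supseteq\p$ maximal with $\Ext^n_R(R/\q,Y)\ne0$. For $x\in R\setminus\q$, the module $R/(\q+xR)$ has a finite filtration with factors $R/\q'$, where $\q'\supsetneq\q$. So $\Ext^n_R(R/(\q+xR),Y)=0$, and $x$ acts injectively on $\Ext^n_R(R/\q,Y)$.

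Represent $Z=\RHom_R(R/\q,Y)\in\V$ by a complex of $R/\q$-modules. Then $Z_\q$ is a complex of $k(\q)$-vector spaces with $H^n(Z_\q)\neq0$. Hence there is a split epimorphism $f\colon Z_\q\to E$, where $E=\Sigma^{-n}k(\q)$. The object $E$ is a summand of $E^{++}$, so it is pure-injective \cite[\S2.4]{AH}.

Take a triangle $A\to E\xrightarrow{\xi}W\to\Sigma A$ as in Step 2. Since $Z_\q$ is a direct limit of copies of $Z$ and $\T(Z,W)=0$, Proposition~\ref{prop:counting} gives $\xi f=0$. Hence $\xi=0$, and $E\in\V$ as a summand of $A$. Thus $\q\notin\Phi(n)$, and therefore $\p\notin\Phi(n)$.
\end{proof}

\section{A counterexample without closure under shifts}
\label{sec:example}

Corollary~\ref{cor:telescope} does not extend to arbitrary complete Hom-orthogonal pairs.

\begin{theorem}\label{thm:example}
For every field $k$, there are a finite dimensional commutative local $k$-algebra $R$ and complete Hom-orthogonal pairs $({}^\perp\Y,\Y)$ and $(\Y,\Y^\perp)$ in $\Der(R)$ such that $({}^\perp\Y,\Y)$ is not compactly generated.
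\end{theorem}

As in Keller's counterexample to the telescope conjecture \cite{Ke2}, the obstruction is an idempotent ideal inside a Jacobson radical. Such an ideal cannot be non-zero in $R$ itself, so we place it in an algebra acting on the terms of a complex. It arises from a relation $v=rv^2s$, of the kind used by S\k{a}siada and Cohn \cite{SC}. We need three lemmas, the first of which is a standard Gauss extension of a valuation.

\begin{lemma}\label{lem:local}
There is a noncommutative local $k$-algebra $L$ with elements $v,r,s$ such that $0\ne v\in\operatorname{rad}L$ and $v=rv^2s$.
\end{lemma}

\begin{proof}
Let $F=\bigcup_nk(x^{1/2^n})$, and let $(O,\mathfrak n)$ be its $x$-adic valuation ring. The $k$-automorphism $\sigma\colon x^q\mapsto x^{2q}$ of $F$ restricts to an automorphism of $O$. Form the skew polynomial ring $O[t;\sigma]$, in which $ta=\sigma(a)t$. Reduction modulo $\mathfrak n$ is a homomorphism $f\mapsto\bar f$ onto $k[t]$. Let $M$ be the multiplicative set of all $f$ with $\bar f\neq0$.

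We check that $M$ is a left Ore set. Let $0\ne f\in O[t;\sigma]$ and $g\in M$. As $F[t;\sigma]$ is a principal ideal domain, $af=bg$ for some non-zero $a,b\in F[t;\sigma]$. After multiplying on the left by an element of $F$, we may assume that $a,b\in O[t;\sigma]$ and that one of them lies in $M$. Since $\bar a\bar f=\bar b\bar g$ and $\bar g\ne0$, it follows that $a\in M$.

The ring $L=M^{-1}O[t;\sigma]$ contains the domain $O[t;\sigma]$ and maps onto $k(t)$. Every element outside the kernel is invertible, so $L$ is local. Take $v=x$, $r=t^{-1}$ and $s=t$.
\end{proof}

Let $R$ be the quotient of $k[y_0,y_1,y_2,z_0,z_1,z_2,z_3]$ by the ideal generated by all cubic monomials, the three binomials
\[
y_1z_1+y_0z_2,\qquad y_1z_2+y_0z_3,\qquad y_1z_0+y_2z_3,
\]
and the six monomials $y_jz_i$ not occurring in these binomials. Let $\m$ be its maximal ideal and $\T=\Der(R)$. Fix a basis $\Omega$ of $\m$ consisting of the variables and a basis of $\m^2$. We consider complexes
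\begin{equation}\label{eqn:complex}
R\otimes_kN^0\la R\otimes_kN^1\la R\otimes_kN^2,\qquad d=\sum_{\omega\in\Omega}\omega\otimes\partial_\omega,
\end{equation}
in degrees $0,1,2$, where the $N^i$ are arbitrary vector spaces. Write
\[
a_i=\partial_{z_i}\colon N^0\la N^1\qquad\text{and}\qquad b_j=\partial_{y_j}\colon N^1\la N^2.
\]

\begin{definition}
A complex \eqref{eqn:complex} is \emph{admissible} if $a_0$ and $b_0$ are bijective. We let $\Y$ be the class of objects of $\T$ isomorphic to an admissible complex with $b_1=0$.
\end{definition}

Let us spell out $d^2=0$ for an admissible complex. The coefficients of $z_0^2$ and of the $z_0z_i$ show that all $\partial_{z_i}$ vanish on $N^1$. Those of $y_0^2$ and of the $y_0y_j$ show that all $\partial_{y_j}$ vanish on $N^0$. What remains of $d^2=0$ is
\begin{equation}\label{eqn:relations}
b_1a_1=b_0a_2,\qquad b_1a_2=b_0a_3,\qquad b_1a_0=b_2a_3.
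\end{equation}
Hence the endomorphisms $v=b_0^{-1}b_1$, $r=b_0^{-1}b_2$ and $s=a_1a_0^{-1}$ of $N^1$ satisfy
\begin{equation}\label{eqn:idempotent}
v=rv^2s.
\end{equation}

The data $(N^i,\partial_\omega)$ of admissible complexes with $b_1=0$ are the modules over a $k$-algebra $\Gamma$. It is obtained from a path algebra with three vertices $e_0,e_1,e_2$ by imposing $d^2=0$ and $b_1=0$ and adjoining inverses of $a_0$ and $b_0$. Denote by $P_i\in\Y$ the complex given by the projective module $\Gamma e_i$. For an admissible complex $Y$ with $b_1=0$, each element of $N^i(Y)$ is the image of $e_i\in N^i(P_i)$ under a chain map $P_i\to Y$.

\begin{lemma}\label{lem:extensions}
The class $\Y$ is closed under extensions, and $\T(P_i,\Sigma\Y)=0$ for $i=0,1,2$.
\end{lemma}

\begin{proof}
Let $Y',Y''$ be admissible with $b_1=0$. Any morphism $Y''\to\Sigma Y'$ is represented by a chain map $\varphi$. Its reduction modulo $\m$ consists of two maps $\delta^i\colon N^i(Y'')\to N^{i+1}(Y')$, $i=0,1$. They satisfy $\delta^1\partial_\omega=-\partial_\omega\delta^0$ for each variable $\omega$. Taking $\omega=z_0$ gives $\delta^1a_0=0$, so $\delta^1=0$. Taking $\omega=y_0$ then gives $b_0\delta^0=0$, so $\delta^0=0$.

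The extension $Y$ defined by $\varphi$ is therefore of the form \eqref{eqn:complex}, with $N^i(Y)=N^i(Y')\oplus N^i(Y'')$ and triangular maps $\partial_\omega$. In particular, it is admissible. Its operator $v$ vanishes on $N^1(Y')$ and on the quotient $N^1(Y'')$. So $v^2=0$, and $v=0$ by \eqref{eqn:idempotent}. Thus $Y\in\Y$, and $Y$ comes from an extension of $\Gamma$-modules. If $Y''=P_i$, this extension splits, so $\varphi=0$ in $\T$.
\end{proof}

\begin{lemma}\label{lem:orthogonal}
The class $\Y$ is definable, and $\Y=\clS^\perp$ for a set $\clS$ of objects.
\end{lemma}

\begin{proof}
Put $N^i(X)=H^i(k\LT X)$ for $X\in\T$. For a variable $\omega$, let $\partial_\omega\colon N^i\to N^{i+1}$ be the connecting map of the extension
\[
0\la k\la k[\omega]/(\omega^2)\la k\la0
\]
of $R$-modules. On complexes \eqref{eqn:complex} this agrees with the earlier notation.

Let $F$ be the brutal truncation to degrees $\ge-4$ of the minimal free resolution of $k$, and put $G_i=\Sigma^{-i}\Hom_R(F,R)$. These objects are compact, and
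\[
\T(G_i,X)\cong N^i(X)\qquad\text{naturally, for }X\in\Der^{\le2}\text{ and }i\ge-1.
\]
The class of the above extension lifts to a chain map $F\to\Sigma F$. So, up to sign, the maps $\partial_\omega$ are induced by the shifts $g_{\omega,i}\colon G_{i+1}\to G_i$ of one morphism.

Let $\clS_0$ consist of $G_{-1}$ and the $\Sigma^{-i}R$ with $i\ne0,1,2$. Since $R$ is artinian, every $X\in\Der^{\le2}$ has a minimal free resolution, with terms $R\otimes_kN^i(X)$. It follows that $\clS_0^\perp$ consists precisely of the objects isomorphic to a complex \eqref{eqn:complex}. Within $\clS_0^\perp$, the class $\Y$ is given by the conditions that $\T(g_{z_0,0},X)$ and $\T(g_{y_0,1},X)$ be bijective and that $\T(g_{y_1,1},X)=0$. So $\Y$ is definable.

Next, suppose that $K$ is an object with a natural isomorphism $\T(K,-)\cong N^i$ on $\Y$, for some $i\in\{0,1,2\}$. The element $e_i$ defines a morphism $K\to P_i$ through which every morphism from $K$ to $\Y$ factors. Complete it to a triangle
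\[
Z_K\la K\la P_i\la\Sigma Z_K.
\]
By Lemma~\ref{lem:extensions}, $\T(Z_K,\Y)=0$. Also, if $\T(Z_K,X)=0$, then every morphism $K\to X$ factors through $P_i$.

This applies to $G_1$ and $G_2$. It also applies to the cones $K_0$ of $g_{z_0,0}$ and $K_1$ of $g_{y_0,1}$. Indeed, for $X\in\clS_0^\perp$ there are natural exact sequences
\begin{gather*}
0\la N^0(X)\la\T(K_0,X)\la N^0(X)\xrightarrow{a_0}N^1(X),\\
N^0(X)\xrightarrow{\partial_{y_0}}N^1(X)\la\T(K_1,X)\la N^1(X)\xrightarrow{b_0}N^2(X).
\end{gather*}
They show that $\T(K_0,-)\cong N^0$ and $\T(K_1,-)\cong N^1$ on $\Y$.

Put $\clS=\clS_0\cup\{Z_{G_1},Z_{G_2},Z_{K_0},Z_{K_1}\}$, so that $\Y\subseteq\clS^\perp$. Conversely, let $X\in\clS^\perp$. For $i=1,2$, every element of $N^i(X)$ is the image of $e_i$ under a morphism $P_i\to X$. Hence $a_0$ and $b_0$ are surjective on $X$, and $b_1=0$. An element of the kernel of $a_0$ on $X$ comes from a morphism $K_0\to X$. This morphism factors through $P_0$, on which $a_0$ is injective, so the element is zero. The same argument with $K_1$ and $P_1$ shows that $b_0$ is injective. Thus $X\in\Y$.
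\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemmas~\ref{lem:extensions} and~\ref{lem:orthogonal}, together with Propositions~\ref{prop:pairs}(i) and~\ref{prop:definable}(iii), both pairs are complete Hom-orthogonal pairs. It remains to find $X\notin\Y$ such that $\T(S,X)=0$ for every compact $S\in{}^\perp\Y$.

Take $L$ and $v,r,s$ from Lemma~\ref{lem:local}. Let $N^0=N^1=N^2=L$, with the left multiplications
\[
(a_0,a_1,a_2,a_3)=(1,s,vs,v^2s),\qquad(b_0,b_1,b_2)=(1,v,r),
\]
and all other $\partial_\omega$ equal to zero. The relations \eqref{eqn:relations} hold, so we obtain an admissible complex $X$. Since $b_1\ne0$, we have $X\notin\Y$. On the other hand, $X$ is a complex of $R$-$L$-bimodules whose terms are finitely generated and free over $L$. For $\overline L=L/\operatorname{rad}L$ we have $X\otimes_L\overline L\in\Y$, because $v\in\operatorname{rad}L$.

Let $S\in{}^\perp\Y$ be a bounded complex of finitely generated free $R$-modules. Then $M=\Hom_R(S,X)$ is a bounded complex of finitely generated free right $L$-modules, and
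\[
H^0(M\otimes_L\overline L)=\T(S,X\otimes_L\overline L)=0.
\]
As $L$ is local, $M$ is homotopy equivalent to a complex of finitely generated free modules whose differentials have entries in $\operatorname{rad}L$. By the last display, that complex is zero in degree $0$. Hence $\T(S,X)=H^0(M)=0$.
\end{proof}

\end{document}
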